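\documentclass[12pt]{article}
\usepackage{amsthm, amsmath, amssymb, enumerate}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\SL}{{\rm SL}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}

\title{Transcendence of heights of random products over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\tableofcontents

\section{Introduction}
Let $K$ be the function field of a smooth projective curve over an algebraically closed field $k$ of characteristic zero. We prove that the canonical height attached to a random composition of self-maps of $\mathbb{P}^1_K$ can be a transcendental number, whatever the degree of the maps. In degree one the local heights are the non-archimedean Lyapunov exponents. We show that, for a non-elementary virtually free group, these are all algebraic exactly when the group is discrete.

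For a place $v$ of $K$, put $|x|_v=e^{-{\rm ord}_v(x)}$, and let $\|g\|_v$ be the largest absolute value of an entry of a matrix $g$. The heights of $x\in K$ and of $g\in\SL_2(K)$ are the integers
\begin{equation*}
h(x)=\sum_v\log\max\{1,|x|_v\},\qquad h(g)=\sum_v\log\|g\|_v.
\end{equation*}
Call a probability measure \emph{rational} if its support is finite and its weights lie in $\QQ$. Let $\mu$ be a rational measure on $\SL_2(K)$, and let $w_n=s_1\cdots s_n$ be a product of independent elements of law $\mu$. By subadditivity, the limit
\begin{equation*}
\hat h(\mu)=\lim_{n\to\infty}\frac1n\EE\,h(w_n)
\end{equation*}
exists. We call it the \emph{canonical height} of $\mu$. It is a finite sum of local terms. Each completion of $K$ is isomorphic to $F=k((t))$, and the local term is the \emph{Lyapunov exponent}
\begin{equation*}
\chi(\mu)=\lim_{n\to\infty}\frac1n\EE\log\|w_n\|,
\end{equation*}
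which makes sense for every rational measure on $\SL_2(F)$. A subgroup of $\SL_2(F)$ is \emph{non-elementary} if it is unbounded and Zariski dense.

\begin{thm}\label{MT}
Let $\Gamma$ be a finitely generated non-elementary subgroup of $\SL_2(F)$.
\begin{enumerate}[\rm(1)]
\item If $\Gamma$ is discrete and virtually free, then $\chi(\mu)$ is algebraic for every rational measure $\mu$ on $\Gamma$.
\item If $\Gamma$ is not discrete, or if it has a subgroup isomorphic to $\ZZ^2$, then $\chi(\mu)$ is transcendental for some rational measure $\mu$ whose support generates $\Gamma$ as a group.
\end{enumerate}
In particular, if $\Gamma$ is virtually free, then $\Gamma$ is discrete if and only if all rational measures on $\Gamma$ have algebraic Lyapunov exponent.
\end{thm}

The measures in part (2) are not symmetric. Here is a symmetric example with a closed formula for the global height. Write $M(a,b)$ for the arithmetic-geometric mean of $a,b>0$.

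\begin{thm}\label{EX}
Let $K=k(t)$, and let $\mu$ be the uniform measure on the eight matrices
\begin{equation*}
\begin{pmatrix}1&\zeta t\\0&1\end{pmatrix},\qquad
\begin{pmatrix}1&0\\\zeta t&1\end{pmatrix},\qquad \zeta^4=1.
\end{equation*}
Then $\hat h(\mu)$ is the unique positive solution $\lambda$ of $M(\lambda,\lambda+1)=2\lambda$. It is transcendental.
\end{thm}

Now let $f_+,f_-\in K(z)$ have degree $d\geq2$. Kawaguchi \cite{Kaw} extended the canonical height of Call--Silverman \cite{CS} to such systems; see also Healey--Hindes \cite{HH}. It is defined by
\begin{equation*}
\hat h(x)=\lim_{n\to\infty}d^{-n}\,\EE\,h(f_{\epsilon_n}\circ\cdots\circ f_{\epsilon_1}(x)),
\end{equation*}
where the $\epsilon_j$ are independent uniform signs.

\begin{thm}\label{TWO}
Let $K=k(t)$, $d\geq2$ and $f_\pm(z)=iz\pm1+(t/z)^{d-1}$. Then
\begin{equation*}
\hat h(1+2^{1/d}t)=2-d+(d-1)M(1+d^{-2},1-d^{-2}),
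\end{equation*}
and this number is transcendental. For $d=2$ it equals $M(3,5)/4$.
\end{thm}

By N\'eron \cite{Ner}, N\'eron--Tate heights of points over $K$ lie in $\QQ$. DeMarco and Ghioca \cite{DG} studied how far this extends to dynamics on $\mathbb{P}^1$. For a single map they found irrational local heights at points of a completion of $K$, and left open the case of global heights of algebraic points. Theorem \ref{TWO} shows that two maps are enough to produce a transcendental global height in characteristic zero. We do not settle the case of a single map.

In degree one, Dujardin and Favre \cite{DF} proved that $\chi(\mu)$ is the rate of blow-up of the classical Lyapunov exponent in a non-elementary meromorphic family of representations into $\SL_2(\mathbb{C})$. For the family of Theorem \ref{EX}, the classical exponent $L(t)$ is therefore asymptotic to $\lambda\log|t|$ as $t\to\infty$. So the bifurcation measure $\frac1{2\pi}\Delta L$ of Deroin--Dujardin \cite{DD} has transcendental total mass. On the side of random walks, Woess \cite{Woe87} and Lalley \cite{Lal} treated the algebraicity of Green functions on virtually free and free groups, while Mairesse--Math\'eus \cite{MM} and Gilch \cite{Gil} gave formulas for the rate of escape on free products. Bodart and Osin \cite{BO} constructed finitely presented groups with transcendental spectral radius, and considered the Green function of $\ZZ^d$ as a source of explicit examples. We know of no earlier transcendental value of $\chi(\mu)$. Theorem \ref{MT} leaves open the discrete groups that are not virtually free and contain no $\ZZ^2$, such as discrete closed surface groups.

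The proof of Theorem \ref{MT}(1) replaces the limit by a finite amount of data. The second difference of the sequence $\EE\log\|w_n\|$ is a rational combination of the probabilities that $w_n$ lies in finitely many cosets of edge stabilizers of the Bruhat--Tits tree. Discreteness makes these stabilizers virtually cyclic, and the generating series of the probabilities are then algebraic.

For Theorem \ref{MT}(2), we interrupt a random walk on a two-generator subgroup by matrices that are nearly of rank one. The exponent is then an average of the size of one matrix coefficient. Two elements close to the identity commute to first order, and in characteristic zero this suffices for the coefficient to detect the returns of a walk on $\ZZ^2$. The return probability is an elliptic period divided by $\pi$, so Schneider's theorem applies.

Section \ref{RW} collects two facts about random walks. Section \ref{LE} contains the formulas for Lyapunov exponents. The three theorems are proved in section \ref{PF}.

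\section{Random walks}\label{RW}
\subsection{The square lattice}
Let $S_m$ be the simple random walk on $\ZZ^2$ started at $0$. For $0<z<1$, its Green function is
\begin{equation}\label{G}
G(z)=\sum_{m\geq0}\PP(S_m=0)z^m=\sum_{m\geq0}\binom{2m}{m}^2\Big(\frac z4\Big)^{2m}.
\end{equation}
By the renewal equation, the generating series of the first return time to $0$ is $1-1/G(z)$. Gauss's formula \cite[Chapter 1]{BB} reads
\begin{equation}\label{AGM}
G(z)=\frac2\pi\int_0^1\frac{dx}{\sqrt{(1-x^2)(1-z^2x^2)}}=\frac1{M(1+z,1-z)}.
\end{equation}

\begin{lem}\label{Sch}
If $z\in(0,1)$ is algebraic, then $G(z)$ is transcendental.
\end{lem}
\begin{proof}
Schneider \cite{Sch} proved that $\omega/\pi$ is transcendental whenever $\omega$ is a non-zero period of a holomorphic differential on an elliptic curve, both defined over $\overline{\QQ}$. By (\ref{AGM}), the number $2\pi G(z)$ is a period of $dx/y$ on the curve $y^2=(1-x^2)(1-z^2x^2)$.
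\end{proof}

\subsection{Virtually free groups}
The next lemma is essentially known; see \cite{Woe87} and \cite{CW}. We use the theorem of Chomsky--Sch\"utzenberger \cite{ChS}: the series that counts the words of an unambiguous context-free language by length is algebraic over $\QQ(z)$. A language accepted by a deterministic pushdown automaton is of this kind.

\begin{lem}\label{CF}
Let $\Gamma$ be a finitely generated virtually free group, $\mu$ a rational measure on $\Gamma$, and $C=\Lambda g$ a coset of a finitely generated subgroup $\Lambda$. Then $\sum_n\PP(w_n\in C)z^n$ is algebraic over $\QQ(z)$.
\end{lem}
\begin{proof}
Write $\mu$ as the image of the uniform measure on a finite alphabet under a map to $\Gamma$. It suffices to find a deterministic pushdown automaton that accepts the words whose product lies in $C$.

Let $\Gamma_0$ be a free subgroup of finite index with a fixed basis, and write $\Gamma=\bigsqcup_{r\in R}\Gamma_0r$. For each $r\in R$, the set $\{f\in\Gamma_0:fr\in C\}$ is empty or a coset of the finitely generated group $\Lambda\cap\Gamma_0$. Its reduced words are thus recognized by a finite automaton $\mathcal{A}_r$, namely the Stallings graph of this coset.

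When the product of the letters read so far is $fr$, keep $r$ as the state and the reduced word of $f$ on the stack. With each letter of the stack, store the states reached by all the $\mathcal{A}_r$ on the prefix ending at that letter. To read a letter $s$, write $rs=f_{r,s}r'$ with $f_{r,s}\in\Gamma_0$, and replace $(f,r)$ by $(ff_{r,s},r')$. This changes a bounded number of entries at the top of the stack. Whether $fr\in C$ is determined by the state and the top entry.
\end{proof}

\section{Lyapunov exponents}\label{LE}
In this section, $\Gamma$ is a finitely generated non-elementary subgroup of $\SL_2(F)$. The norm $\|\cdot\|$ is ultrametric and submultiplicative, and $\|g\|\geq1$ on $\SL_2(F)$. We have $\log|F^*|=\ZZ$. Every non-zero integer has absolute value $1$, because $k$ has characteristic zero.

\subsection{Discrete groups}
We recall some properties of the Bruhat--Tits tree $\mathcal{T}$ from \cite[Chapter II]{Ser}. The group $\SL_2(F)$ acts on $\mathcal{T}$ without inversions, and there is a vertex $o$ with ${\rm dist}(o,go)=2\log\|g\|$ for all $g$. The stabilizer of an edge is conjugate in ${\rm GL}_2(F)$ to the group $I$ of matrices in $\SL_2(k[[t]])$ that are upper triangular modulo $t$. Write $\Gamma_e$ for the stabilizer in $\Gamma$ of an edge $e$.

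\begin{prop}\label{Diff}
Let $\mu$ be a rational measure on $\Gamma$, and put $a_n=2\,\EE\log\|w_n\|$. There are rational numbers $r_1,\ldots,r_l$ and cosets $C_j=\Gamma_{e_j}g_j$ such that
\begin{equation*}
a_{n+2}-2a_{n+1}+a_n=\sum_{j=1}^lr_j\PP(w_n\in C_j)\qquad\text{for all }n\geq0.
\end{equation*}
\end{prop}
\begin{proof}
For an edge $e$ and $g\in\Gamma$, put $\phi_e(g)=1$ if $e$ separates $o$ from $go$, and $\phi_e(g)=0$ otherwise. The distance between two vertices is the number of edges that separate them. Therefore
\begin{equation*}
{\rm dist}(s^{-1}o,go)-{\rm dist}(o,go)=\sum_{e\subset[o,s^{-1}o]}(1-2\phi_e(g)).
\end{equation*}
If $s$ has law $\mu$ and is independent of $w_n$, then both $sw_n$ and $w_ns$ have the law of $w_{n+1}$. The first fact gives
\begin{equation*}
a_{n+1}-a_n=\sum_s\mu(s)\sum_{e\subset[o,s^{-1}o]}(1-2\,\EE\phi_e(w_n)).
\end{equation*}
The second gives $\EE\phi_e(w_{n+1})-\EE\phi_e(w_n)=\EE\psi_e(w_n)$, where
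\begin{equation*}
\psi_e(g)=\sum_s\mu(s)(\phi_e(gs)-\phi_e(g)).
\end{equation*}
It remains to show that $\psi_e$ is a finite rational combination of indicator functions of cosets $\Gamma_eg$. The group $\Gamma_e$ preserves both sides of $e$, so $\psi_e$ is constant on each such coset. If $\psi_e(g)\neq0$, then $g^{-1}e$ lies on $[o,so]$ for some $s$ in the support of $\mu$. This leaves finitely many possibilities for $g^{-1}e$, and this edge determines $\Gamma_eg$.
\end{proof}

\begin{lem}\label{Stab}
If $\Gamma$ is discrete and virtually free, then every $\Gamma_e$ is virtually cyclic.
\end{lem}
\begin{proof}
After conjugation we may assume that $\Gamma_e\subset I$. For $m\geq1$, let $I_m$ be the group of matrices in $I$ congruent to $1$ modulo $t^m$. The quotient $I/I_1$ is solvable and each $I_m/I_{m+1}$ is abelian, so $I/I_m$ is solvable. By discreteness, $\Gamma_e$ embeds in $I/I_m$ for large $m$. A solvable subgroup of a virtually free group is virtually cyclic.
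\end{proof}

\subsection{A renewal formula}\label{Ren}
Since $\Gamma$ is Zariski dense, it spans the space of $2\times2$ matrices. The trace form is non-degenerate and $\Gamma$ is unbounded, so the traces of the elements of $\Gamma$ are unbounded. Choose $\gamma\in\Gamma$ with $|\tr(\gamma)|>1$. By Hensel's lemma its eigenvalues lie in $F$. Conjugation by ${\rm GL}_2(F)$ changes neither discreteness nor Lyapunov exponents, so we assume from now on that
\begin{equation*}
\gamma={\rm diag}(\alpha,\alpha^{-1}),\qquad|\alpha|>1.
\end{equation*}
Put $E={\rm diag}(1,0)$. By a \emph{$\Gamma$-projector} we mean a matrix $\tau E\tau^{-1}$ with $\tau\in\Gamma$.

Given $h_1,h_2\in\Gamma$, let $X$ be the following random word. Its length is $m$ with probability $2^{-m-1}$ for $m\geq0$, and its letters are chosen independently and uniformly among the four symbols $h_1^{\pm1},h_2^{\pm1}$. We also write $X$ for its value in $\Gamma$. Let $\overline X\in\ZZ^2$ be its vector of exponent sums. By (\ref{G}),
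\begin{equation}\label{Ret}
\PP(\overline X=0)=\tfrac12G(\tfrac12).
\end{equation}

Lyapunov exponents can be computed by renewal when one of the matrices has rank one; see Pincus \cite{Pin}. Over $F$ the formula stays exact for invertible matrices that are close enough to rank one.

\begin{prop}\label{Renewal}
Let $H$ be the subgroup generated by $h_1,h_2\in\Gamma$, and let $P$ be a $\Gamma$-projector. Suppose there is $\epsilon>0$ with $|\tr(Ph)|\geq\epsilon\|h\|$ for all $h\in H$. Then there is a rational measure $\mu$, whose support generates $\Gamma$, such that
\begin{equation*}
\chi(\mu)-\tfrac12\EE\log|\tr(PX)|\in\QQ.
\end{equation*}
\end{prop}
\begin{proof}
Conjugating $h_1,h_2$ and $P$ by an element of $\Gamma$ and changing $\epsilon$, we may assume that $P=E$ and $\epsilon\leq1$. Then $\tr(Ph)$ is the entry $h_{11}$.Choose generators $\delta_1=1,\delta_2=\gamma,\delta_3,\ldots,\delta_r$ of $\Gamma$ whose $(1,1)$-entries are non-zero. To obtain them, start from any generators $\sigma_j$, and use Zariski density to find $\delta\in\Gamma$ such that $\delta$ and all the $\delta\sigma_j$ have non-zero $(1,1)$-entry. For a large integer $N$, put
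\begin{equation*}
g_j=\gamma^N\delta_j\gamma^N=c_j(E+D_j),\qquad c_j=\alpha^{2N}(\delta_j)_{11}.
\end{equation*}
The $g_j$ generate $\Gamma$, because $g_2g_1^{-1}=\gamma$. We have $D_j\to0$ as $N\to\infty$. Fix $N$ with $\|D_j\|<\epsilon^2$ for all $j$.

Let $\mathcal{B}$ be the set of matrices $B$ satisfying
\begin{equation*}
|B_{11}|=1,\qquad|B_{12}|<\epsilon,\qquad|B_{21}|\leq\epsilon^{-1},\qquad|B_{22}|\leq1.
\end{equation*}
By the ultrametric inequality, $\mathcal{B}$ is closed under multiplication. Moreover $1\leq\|B\|\leq\epsilon^{-1}$ on $\mathcal{B}$. For $h\in H$ we have
\begin{equation*}
\frac{hg_j}{c_jh_{11}}=\begin{pmatrix}1&0\\h_{21}/h_{11}&0\end{pmatrix}+\frac{hD_j}{h_{11}}.
\end{equation*}
The last term has norm less than $\epsilon$, so this matrix lies in $\mathcal{B}$. Hence, for all $X_1,\ldots,X_m\in H$ and all indices $j_1,\ldots,j_m$,
\begin{equation}\label{Add}
0\leq\log\|X_1g_{j_1}\cdots X_mg_{j_m}\|-\sum_{l=1}^m\big(\log|c_{j_l}|+\log|(X_l)_{11}|\big)\leq\log\epsilon^{-1}.
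\end{equation}

Give weight $1/8$ to each of the symbols $h_1^{\pm1},h_2^{\pm1}$ and weight $1/(2r)$ to each symbol $g_j$. Let $\mu$ be the resulting measure on $\Gamma$. Cut an infinite random sequence of these symbols after each occurrence of some $g_j$. The blocks are independent and have mean length $2$. Each has the law of $Xg_J$, where $J$ is uniform and independent of $X$. The variable $\log|X_{11}|$ is integrable, since it lies between $\log\epsilon$ and a constant times the length of $X$.

By Kingman's subadditive ergodic theorem, $n^{-1}\log\|w_n\|$ tends to $\chi(\mu)$ almost surely. Evaluate this limit at the ends of the blocks. By (\ref{Add}) and the strong law of large numbers,
\begin{equation*}
2\chi(\mu)=\frac1r\sum_{j=1}^r\log|c_j|+\EE\log|X_{11}|.
\end{equation*}
The first term on the right is rational.
\end{proof}

\subsection{Comparison of two projectors}
We keep the notation of section \ref{Ren}. Instead of computing the expectation in Proposition \ref{Renewal}, we compare its values for two projectors.

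\begin{prop}\label{Two}
Suppose that $\Gamma$ is not discrete or contains $\ZZ^2$. Then there are $h_1,h_2\in\Gamma$ and $\Gamma$-projectors $P,P'$, both satisfying the hypothesis of Proposition \ref{Renewal}, such that for every word $X$ in $h_1^{\pm1},h_2^{\pm1}$,
\begin{equation}\label{Jump}
\log|\tr(P'X)|-\log|\tr(PX)|=
\begin{cases}0&\text{if }\overline X=0,\\2\log|\alpha|&\text{if }\overline X\neq0.\end{cases}
\end{equation}
\end{prop}
\begin{proof}
By Zariski density there is a $\Gamma$-projector $Q$ with $q:=Q_{12}\neq0$. For $n\geq0$, consider the $\Gamma$-projector
\begin{equation*}
P_n=\gamma^nQ\gamma^{-n}=\begin{pmatrix}Q_{11}&\alpha^{2n}q\\\alpha^{-2n}Q_{21}&Q_{22}\end{pmatrix}.
\end{equation*}
Since $\tr(P_n)=1$, every $h\in\Gamma$ satisfies
\begin{equation}\label{Tr}
|\tr(P_nh)-1-\alpha^{2n}q\,h_{21}|\leq\|Q\|\,\|h-1\|.
\end{equation}
We will take $P=P_n$ and $P'=P_{n+1}$ for a suitable $n$. We use one more consequence of Zariski density: a matrix whose $\Gamma$-conjugates are all upper triangular is scalar.

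\medskip
\emph{Case 1: $\Gamma$ is discrete and contains $\ZZ^2$.} Let $h_1,h_2$ be a basis of a subgroup $H\cong\ZZ^2$. The matrix $h_1$ is not scalar, so after conjugating $H$ in $\Gamma$ we may assume that $(h_1)_{21}\neq0$. Every $h\in H$ commutes with $h_1$, and hence equals $a+bh_1$ for some $a,b\in F$. In particular $h_{21}=b(h_1)_{21}$.

We claim that there is $c>0$ with $|h_{21}|\geq c\|h\|$ for all $h\in H\setminus\{1\}$. Otherwise $|b|/\|h\|\to0$ along a sequence of such $h$. Then eventually $|a|=\|h\|$, and $a^{-1}h\to1$. Taking determinants gives $a^2\to1$, so $h^2\to1$. This is impossible, because $H$ is discrete and torsion-free.

Choose $n$ with $c|\alpha^{2n}q|>\|Q\|$, and note that $\|Q\|\geq1$. For $m\in\{n,n+1\}$ and $h\in H\setminus\{1\}$, inequality (\ref{Tr}) gives
\begin{equation*}
|\tr(P_mh)|=|\alpha^{2m}q\,h_{21}|\geq\|h\|.
\end{equation*}
For $h=1$ the trace is $1$. Since $X=1$ if and only if $\overline X=0$, both assertions follow.

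\medskip
\emph{Case 2: $\Gamma$ is not discrete.} The linear forms $Y\mapsto(\tau Y\tau^{-1})_{21}$, for $\tau\in\Gamma$, have no common non-zero kernel on the matrices of trace zero. Three of them, given by $\tau_1,\tau_2,\tau_3$, are therefore coordinates on that space.

Let $h=1+Y\in\Gamma$ with $0<\|Y\|<1$. As $\tr(Y)=-\det(Y)$, the matrix $Y-\frac12\tr(Y)$ has norm $\|Y\|$. So one of the three matrices $\tau_jh\tau_j^{-1}$ has a $(2,1)$-entry of size at least $c\|Y\|$, where $c>0$ does not depend on $h$. Call this matrix $h_1$, and put
\begin{equation*}
h_2=\gamma^{-1}h_1\gamma,\qquad b=(h_1)_{21}.
\end{equation*}
Then $(h_2)_{21}=\alpha^2b$. There is a constant $C$, independent of $h$, such that $\|h_1-1\|$ and $\|h_2-1\|$ are at most $C|b|$. Since $\Gamma$ is not discrete, we can make $b\neq0$ as small as we like. We require
\begin{equation}\label{Small}
|qb|\leq1,\qquad C\|Q\|\,|b|<1,\qquad C^2|\alpha|^4|b|<1.
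\end{equation}

On the group of all $g\in\SL_2(F)$ with $\|g-1\|\leq C|b|$, the map $g\mapsto g-1$ is additive modulo matrices of norm at most $C^2|b|^2$. Thus a word $X$ with $\overline X=(x_1,x_2)$ satisfies
\begin{equation}\label{Lin}
\|X-1\|\leq C|b|,\qquad|X_{21}-(x_1+\alpha^2x_2)b|\leq C^2|b|^2.
\end{equation}
Choose $n\geq0$ with $1<|\alpha^{2n}qb|\leq|\alpha|^2$. For $m\in\{n,n+1\}$, it follows from (\ref{Tr}), (\ref{Small}) and (\ref{Lin}) that
\begin{equation*}
|\tr(P_mX)-1-\alpha^{2m}qb\,(x_1+\alpha^2x_2)|<1.
\end{equation*}
If $\overline X=0$, this gives $|\tr(P_mX)|=1$. If $\overline X\neq0$, then $|x_1+\alpha^2x_2|\geq1$, because non-zero integers have absolute value $1$. In that case
\begin{equation*}
|\tr(P_mX)|=|\alpha^{2m}qb|\,|x_1+\alpha^2x_2|>1.
\end{equation*}
Since $\|X\|=1$, both assertions follow.
\end{proof}

\section{Proof of the main theorems}\label{PF}
\subsection{Local heights}
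\begin{proof}[Proof of Theorem \ref{MT}]
(1) Let $a_n=2\,\EE\log\|w_n\|$, and put
\begin{equation*}
B(z)=(1-z)^2\sum_{n\geq0}a_nz^n=a_1z+z^2\sum_{n\geq0}(a_{n+2}-2a_{n+1}+a_n)z^n.
\end{equation*}
By Proposition \ref{Diff}, Lemma \ref{Stab} and Lemma \ref{CF}, there is a non-zero $R\in\QQ[z,y]$ with $R(z,B(z))=0$. Dividing by a power of $z-1$, we may assume that the polynomial $R(1,y)$ is non-zero. Since $a_n/n\to2\chi(\mu)$, we have $B(z)\to2\chi(\mu)$ as $z$ increases to $1$. Hence $R(1,2\chi(\mu))=0$.

(2) Take $h_1,h_2,P,P'$ from Proposition \ref{Two}. Proposition \ref{Renewal} gives rational measures $\mu$ and $\mu'$, attached to $P$ and $P'$, whose supports each generate $\Gamma$. By (\ref{Ret}) and (\ref{Jump}),
\begin{equation*}
\chi(\mu')-\chi(\mu)\in\QQ+\big(1-\tfrac12G(\tfrac12)\big)\log|\alpha|.
\end{equation*}
Here $\log|\alpha|$ is a positive integer, and $G(\frac12)$ is transcendental by Lemma \ref{Sch}. So at least one of $\chi(\mu)$ and $\chi(\mu')$ is transcendental.
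\end{proof}

\subsection{Global heights}
The next proof uses the standard decomposition of a walk on a free product; cf.\ \cite[Section 9]{Woe00} and \cite{Gil}.

\begin{proof}[Proof of Theorem \ref{EX}]
Let $U$ and $V$ be the groups of upper and lower unipotent matrices with off-diagonal entry in $\ZZ[i]t$. Both are isomorphic to $\ZZ^2$. Consider a product $w$ of $m\geq1$ non-trivial factors, taken alternately from $U$ and $V$. Its entries have degree at most $m$, and the coefficient of $t^m$ is a non-zero multiple of a matrix unit. So $U$ and $V$ generate their free product, and $h(w)$ is the number of syllables of $w$.

Given $w_1,\ldots,w_n$, the increment $h(w_{n+1})-h(w_n)$ is $1$ with probability at least $1/2$, is $-1$ with probability at most $1/8$, and is $0$ otherwise. Hence $h(w_n)\to\infty$ almost surely. Let $p_n$ be the probability that the first syllable of $w_n$ is one of the four generators of $U$. The automorphism $g\mapsto{}^tg^{-1}$ preserves $\mu$ and exchanges $U$ and $V$. Multiplying $w_n$ on the left by an independent generator, we find
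\begin{equation*}
\EE h(w_{n+1})-\EE h(w_n)=\tfrac12+\tfrac12\PP(w_n=1)-\tfrac14p_n.
\end{equation*}
The first syllable of $w_n$ is almost surely eventually constant, so $p_n$ has a limit $p$. Therefore
\begin{equation}\label{Drift}
\lambda:=\hat h(\mu)=\tfrac12-\tfrac14p.
\end{equation}

Let $u_n$ be the first syllable of $w_n$ if that syllable lies in $U$, and put $u_n=1$ otherwise. Then $u_n$ changes exactly when the walk is in $U$ and takes a step in $U$. Let $\rho$ be the probability of returning to $1$, given that the first step is in $V$. By symmetry, $\rho$ is also the probability of return given that the first step is in $U$. The walk is transient, so $\rho<1$.

After a step in $V$ from a point $u\in U$, the walk can re-enter $U$ only at $u$. Thus, from any point of $U$, the probability that $u_n$ changes at least once more is
\begin{equation*}
\xi=\frac12\sum_{j\geq0}\Big(\frac\rho2\Big)^j=\frac1{2-\rho}\in(0,1).
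\end{equation*}
By the Markov property, the successive values of $u_n$ form a simple random walk on $U\cong\ZZ^2$. It is stopped after an independent number of steps, which equals $m$ with probability $(1-\xi)\xi^m$.

Given that its first step is in $U$, the walk $w_n$ returns to $1$ if and only if the stopped walk does. This gives $\xi\rho=1-1/G(\xi)$. Since $\xi\rho=2\xi-1$, we obtain
\begin{equation}\label{Xi}
(1-\xi)G(\xi)=\tfrac12.
\end{equation}
The probability that $S_m$ is a neighbor of $0$ is $4\PP(S_{m+1}=0)$. Hence
\begin{equation*}
p=4(1-\xi)\frac{G(\xi)-1}{\xi}=4-\frac2\xi.
\end{equation*}
Now (\ref{Drift}) gives $\lambda=(1-\xi)/(2\xi)$. If $\lambda$ were algebraic, then so would be $\xi$, and (\ref{Xi}) would contradict Lemma \ref{Sch}.

Finally, (\ref{AGM}) and (\ref{Xi}) give $M(1-\xi,1+\xi)=2(1-\xi)$. Dividing by $2\xi$, we get $M(\lambda,\lambda+1)=2\lambda$. The positive solution is unique, since $M(1,1+1/\lambda)$ is strictly decreasing in $\lambda$.
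\end{proof}

\begin{proof}[Proof of Theorem \ref{TWO}]
Put $x_0=1+2^{1/d}t$ and $x_{n+1}=f_{\epsilon_{n+1}}(x_n)$. By induction, $x_n$ has a simple pole at $t=\infty$. The height of $x_n$ is its number of poles, and also its number of zeros, counted with multiplicity.

Every pole of $x_n$ is a pole of $x_{n+1}$ of the same order. At a zero of $x_n$ of order $m$, the function $x_{n+1}$ has a pole of order $(d-1)m$, except at $t=0$, where the order is $(d-1)(m-1)$. There are no other poles. Thus
\begin{equation}\label{Rec}
h(x_{n+1})=\begin{cases}d\,h(x_n)-(d-1)&\text{if }x_n(0)=0,\\d\,h(x_n)&\text{otherwise.}\end{cases}
\end{equation}

Define Gaussian integers by $r_0=1$ and $r_{n+1}=ir_n+\epsilon_{n+1}$. Let $\tau\leq\infty$ be the first $n$ with $r_n=0$. We claim that $x_n(0)=0$ if and only if $n=\tau$.

For $n\leq\tau$, induction gives $x_n=r_n+\beta_nt+O(t^2)$. Here $\beta_n=i^n2^{1/d}$ if $d\geq3$, and $\beta_n\in i^n\sqrt2+\QQ(i)$ if $d=2$. Suppose that $\tau$ is finite. In both cases $\beta_\tau\neq0$, and
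\begin{equation*}
x_{\tau+1}(0)=\pm1+\beta_\tau^{1-d}\in k\setminus\QQ(i).
\end{equation*}
The maps $z\mapsto iz\pm1$ preserve $k\setminus\QQ(i)$, so $x_n(0)$ stays in this set for all $n>\tau$. This proves the claim. By (\ref{Rec}),
\begin{equation}\label{Hit}
\hat h(x_0)=1-(d-1)\sum_{n\geq0}d^{-n-1}\PP(\tau=n).
\end{equation}

Consider the Markov chain $y_0=0$, $y_{n+1}=iy_n\pm1$. By the symmetry $y\mapsto-y$, its first return time to $0$ has the law of $\tau+1$. We have $y_n=\sum_{j<n}\pm i^j$. Its real and imaginary parts are independent sums of $\lceil n/2\rceil$ and $\lfloor n/2\rfloor$ uniform signs. They can both vanish only if $n=4m$, and then do so with probability $\binom{2m}{m}^24^{-2m}$. By (\ref{G}), it follows that $\sum_n\PP(y_n=0)z^n=G(z^2)$. The renewal equation now gives
\begin{equation*}
\sum_{n\geq0}z^{n+1}\PP(\tau=n)=1-\frac1{G(z^2)}.
\end{equation*}
Taking $z=1/d$ and substituting in (\ref{Hit}), we get
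\begin{equation*}
\hat h(x_0)=2-d+\frac{d-1}{G(d^{-2})}.
\end{equation*}
The stated formula follows from (\ref{AGM}), and the transcendence from Lemma \ref{Sch}.
\end{proof}

\end{document}
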